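\documentclass{report}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Vanishing of Tetrahedron Coefficients\\ for Quantum Lie Algebras}

\bigskip
\underline{\bf\Large Abstract}
\end{center}

We study which $6j$ symbols of a quantum Lie algebra $\U_q(\g)$ are zero.
In rank one and at generic $q$, a tetrahedron is nonzero as soon as its four
vertices are admissible. We show that for every simple Lie algebra of rank at
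least $3$, a positive proportion of the admissible tetrahedra vanish
identically in $q$. The cause is a selection rule which ties the six edges
together. We prove that this rule is necessary for all tetrahedra, and that it
is sufficient on a full-dimensional cone of highest weights. For
$\U_q(\mathfrak{sl}(n,\mathbb{C}))$ we express it with two Gelfand--Tsetlin
patterns. We also obtain linear inequalities among the eigenvalues of $A$, $B$,
$C$, $A+B$, $B+C$ and $A+B+C$ which do not follow from Horn's inequalities for
the four triangles.

\chapter{Introduction}

The invariants of links and $3$-manifolds attached to a quantum group are
computed from the values of two planar graphs, the trihedron and the
tetrahedron~\cite{Tur}. For $\U_q(\mathfrak{sl}(2,\mathbb{C}))$ both are known
in closed form~\cite{MV}. Kuperberg~\cite{Kup} raised the problem of finding
them in higher rank, and Kim~\cite{Kim} used clasp expansions to compute several
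families of trihedron coefficients for $\U_q(\mathfrak{sl}(3,\mathbb{C}))$.

The first question about these numbers is which of them are zero. For the
trihedron this is the tensor product problem. Horn's inequalities answer it up
to dilation, and saturation theorems remove the dilation in type
$A$~\cite{KT} and in type $D$~\cite{OAI}.

For the tetrahedron there is an evident necessary condition: each of the four
vertices must be admissible. For $\U_q(\mathfrak{sl}(2,\mathbb{C}))$ at generic
$q$ nothing more is needed, as one sees from the extreme term of the Racah sum.
In higher rank, multiplicity-free families are treated in~\cite{AMS}.
Artamonov~\cite{Art} gives a formula for classical $6j$ symbols of
$\mathfrak{gl}(n)$, with a selection rule in terms of the monomials of four
chosen vertices. We do not know of earlier work showing that nonzero $6j$
symbols obey linear inequalities beyond those of their vertices.

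We will see that they do in every rank $\ge3$. The new inequalities remove a
positive proportion of all admissible tetrahedra (Theorem~\ref{density}).
They come from one selection rule, which is necessary for every tetrahedron
(Theorem~\ref{necessary}) and decides the question completely on a
full-dimensional cone (Theorem~\ref{sufficient}). We do not obtain a
classification outside this cone and its images under the symmetries of the
tetrahedron. We also do not decide whether an admissible tetrahedron can
vanish identically in rank $2$.

Two older ideas enter the proofs. When one vertex is a Cartan product and the
weight $\zeta$ of Chapter~3 is extremal, our rule comes down to the description
of the Kostant--Kumar submodules of a tensor product~\cite{Kum}. It is also
classical that $6j$ symbols tend to $3j$ symbols when three edges grow long;
see~\cite{EV} for quantum groups. We need this limit with a bound which is
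linear in the weights.

In Chapter~2 we use skein theory to show that a trivalent vertex of rank one has
no zero coordinate. Chapter~3 contains the main theorems. In Chapter~4 we make
them explicit for $\U_q(\mathfrak{sl}(n,\mathbb{C}))$ and apply them to
Hermitian matrices.

\section{Preliminaries}

Let $\g$ be a complex simple Lie algebra of rank $r$, with simple roots
$\alpha_i$, simple coroots $h_i$, fundamental weights $\omega_i$ and Weyl group
$W$. Let $Q_+$ be the monoid spanned by the $\alpha_i$, and write $a\le b$ if
$b-a\in Q_+$. The coweight $\rho^\vee$ takes the value $1$ on each $\alpha_i$,
and $\hgt(a)=\langle a,\rho^\vee\rangle$. The letter $C$ denotes positive
constants which depend only on $\g$.

We take $\U=\U_q(\g)$ over $\mathbb{Q}(q)$, with
$[n]=(q^n-q^{-n})/(q-q^{-1})$, with $q_i=q^{d_i}$ as usual, and with
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
  \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
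The subalgebra generated by $E_i,F_i,K_i^{\pm1}$ is $\U_i$, and the one
generated by all the $E_i$ is $\U^+$. We write $\U^-_c$ for the span of the
products of $F_i$'s of weight $-c$, and put
$\U^-_{\le\gamma}=\sum_{0\le c\le\gamma}\U^-_c$.

Modules are finite dimensional and of type $1$, and $M[\beta]$ is a weight
space. The irreducible module $V_\lambda$ has a highest weight vector
$v_\lambda$, and $v_\lambda^*$ is the corresponding coordinate. A vector is
{\it singular} if all $E_i$ kill it. Put $\overline M=M/\sum_iF_iM$.
For a weight vector $y$ we have
\begin{equation}\label{move}
F_i(x\otimes K_iy)=F_ix\otimes y+x\otimes F_iK_iy .
\end{equation}

The next theorem is the multiplicity formula of~\cite{PRV}. As in the classical
case, it follows from complete reducibility, equation~(\ref{move}) and the
presentation $V_\lambda=\U^-/\sum_i\U^-F_i^{\lambda(h_i)+1}$.

\begin{thm}\label{prv}
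\begin{itemize}
\item[i)] The map $\Psi\mapsto v_\kappa^*\Psi$ identifies $\Hom(M,V_\kappa)$
with the dual of $\overline M[\kappa]$.
\item[ii)] The map $m\mapsto v_\lambda\otimes m$ induces an isomorphism
$M/\sum_iF_i^{\lambda(h_i)+1}M\to\overline{V_\lambda\otimes M}$.
\item[iii)] Suppose that $\sum_iF_i^{\lambda(h_i)+1}M$ has no nonzero vector of
weight $\beta$. Then each $x\in M[\beta]$ is the coefficient of $v_\lambda$ in a
unique singular vector of $V_\lambda\otimes M$ of weight $\lambda+\beta$.
\end{itemize}
\end{thm}

Let $\mathcal A\subset\mathbb{Q}(q)$ be the ring of functions regular at $q=0$,
and let $L_\lambda\subset V_\lambda$ be the crystal lattice. For
$x\in V_\lambda$, let $\val(x)$ be the largest $n$ with $x\in q^nL_\lambda$, and
put $\val(0)=\infty$. On a tensor product we use the tensor product of the
lattices.

\begin{thm}[Kashiwara \cite{Kas}]\label{crystal}
\begin{itemize}
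\item[i)] For each $i$, the module $V_\lambda$ is a direct sum of irreducible
$\U_i$-modules with top weight vectors $u$, such that the nonzero vectors
$F_i^{(k)}u$ form an $\mathcal A$-basis of $L_\lambda$.
\item[ii)] Let $\tilde e_i$, $\tilde f_i$ lower and raise $k$ in this basis, and
let $\beta\ne\lambda$. Then
$L_\lambda[\beta]=\sum_i\tilde f_iL_\lambda[\beta+\alpha_i]$, and
$\min_i\val(\tilde e_ip)=\val(p)$ for all $p\in V_\lambda[\beta]$.
\end{itemize}
\end{thm}

In this basis $E_i$ and $F_i$ differ from $\tilde e_i$ and $\tilde f_i$ by
quantum integers, and $\val[m]=1-m\le0$ for $m\geq1$. So we get the following
corollary.

\begin{cor}\label{estimates}
\begin{itemize}
\item[i)] If $S\geq1$ and $|\beta(h_i)|\le S$ for all weights $\beta$ of
$V_\lambda$, then $E_i$, $F_i$ and $K_i^{\pm1}$ lower valuations by at most $CS$.
\item[ii)] If $p\in V_\lambda[\beta]$ and $\beta\ne\lambda$, then
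$\min_i\val(E_ip)\le\val(p)$. Moreover $p=\sum_iF_ip_i$ with
$p_i\in V_\lambda[\beta+\alpha_i]$ and $\val(p_i)\ge\val(p)$.
\end{itemize}
\end{cor}

\chapter{Trivalent Vertices for $\U_q(\mathfrak{sl}(2,\mathbb{C}))$}

Let $V(n)$ be the irreducible module of highest weight $n$, and let $e_m$ be its
basis vector $F^{(k)}v$ of weight $m=n-2k$. For a nonzero homomorphism
$\pi:V(n_1)\otimes V(n_2)\to V(n_3)$ we write
$$\pi(e_m\otimes e_{m'})=c(m,m')\,e_{m+m'} .$$
We call $(m,m')$ {\it allowed} if $m$, $m'$ and $m+m'$ are weights of $V(n_1)$,
$V(n_2)$ and $V(n_3)$ respectively. At $q=1$ an allowed coefficient can be zero.
At generic $q$ this does not happen, and we also control its order in $q$.

\begin{prop}\label{rankone}
If $(m,m')$ is allowed, then $c(m,m')\ne0$. If $(m-2,m')$ is also allowed, then
$$|\val\,c(m-2,m')-\val\,c(m,m')|\le C(n_1+n_2).$$
\end{prop}

\begin{proof}
Let $e_+$ and $e_-=Fe_+$ be the basis of $V(1)$. A $U$ turn is the invariant
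$e_+\otimes e_--q\,e_-\otimes e_+$. The quotient of the tensor algebra by it has
the relation $e_+e_-=q\,e_-e_+$. Its part of degree $n$ is $V(n)$, with the
monomial basis $e_-^ke_+^{n-k}$.

Consider the monomial basis, the basis $e_m$, and the dual basis of $V(n)^*$.
In each of them, $F$ sends a basis vector to the next one times $\pm q^e[s]$,
with $|e|\le n+2$ and $1\le s\le n$. Hence the valuations of the scalars which
relate these bases change by at most $Cn$ from one weight to the next. The
numbers $c(m,m')$ are the coordinates of an invariant in the tensor product of
$V(n_3)$ and the duals of $V(n_1)$ and $V(n_2)$. So it is enough to prove both
claims for the monomial coordinates of a trivalent vertex.

Draw the vertex with $x$ nested $U$ turns joining the first and second edges,
$y$ joining the second and third, and $z$ joining the first and third around the
others. Expand every $U$ turn. Let $k_1$, $k_2$, $k_3$ be the numbers of $U$
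turns in the three bundles for which we choose the term $-q\,e_-\otimes e_+$.
Then the numbers of letters $e_-$ on the three edges are
$$l_1=k_1+k_3,\qquad l_2=x-k_1+k_2,\qquad l_3=y+z-k_2-k_3 .$$

To reach the monomial basis, we pay a factor $q$ for each pair of letters on one
edge in which $e_+$ precedes $e_-$. Pairs inside one bundle contribute a total
factor $1+O(q)$, since exactly one arrangement has no such pair. There are
$(z-k_3)k_1$, $k_1k_2$ and $k_2(z-k_3)$ pairs between different bundles on the
three edges. Thus the terms with given $(k_1,k_2,k_3)$ add up to
$\pm q^d(1+O(q))$, where
$$d=k_1+k_2+k_3+k_1k_2+(k_1+k_2)(z-k_3).$$

Now fix $l_1\in[0,x+z]$, $l_2\in[0,x+y]$ and $l_3\in[0,y+z]$ with sum $x+y+z$.
The triples which contribute to this coordinate are parametrized by
$$\max(0,\;l_1-z,\;x-l_2)\le k_1\le\min(x,\;l_1,\;x+y-l_2).$$
Each lower bound is at most each upper bound, so this range is not empty.
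Raising $k_1$ by one adds $(1,1,-1)$ to $(k_1,k_2,k_3)$, and this strictly
increases $d$. Therefore the smallest $k_1$ gives the only term of lowest order,
and the coordinate is nonzero.

When the $l_j$ change by at most one, the minimal triple $(k_1,k_2,k_3)$ changes
by a bounded amount. So $d$ changes by at most $C(x+y+z)$, and
$x+y+z\le n_1+n_2$.
\end{proof}

\chapter{Tetrahedron Coefficients for $\U_q(\g)$}

A {\it tetrahedron} is a sextuple $T=(\lambda,\mu,\nu;\sigma,\tau,\kappa)$ of
dominant weights. Its vertices are decorated by homomorphisms
\begin{align*}
\iota&:V_\sigma\to V_\lambda\otimes V_\mu, &
\Phi&:V_\mu\otimes V_\nu\to V_\tau,\\
j&:V_\kappa\to V_\sigma\otimes V_\nu, &
\Psi&:V_\lambda\otimes V_\tau\to V_\kappa .
\end{align*}
We call $T$ {\it admissible} if all four spaces of homomorphisms are nonzero.
The {\it tetrahedron coefficient}, or $6j$ symbol, is the scalar
$\Psi(1\otimes\Phi)(\iota\otimes1)j$. It differs from the value of the planar
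graph by the quantum dimension of $V_\kappa$.

We say that $T$ {\it vanishes} if this scalar is zero for all choices of the four
vertices. So vanishing does not depend on bases of the multiplicity spaces. By
complete reducibility, $T$ vanishes if and only if
$\Psi(1\otimes\Phi)(\iota\otimes1)=0$ for all $\iota$, $\Phi$ and $\Psi$.

\begin{thm}\label{density}
Let $\g$ have rank at least $3$. There is an $\varepsilon>0$ such that, for all
large $R$, at least the fraction $\varepsilon$ of the admissible tetrahedra of
norm at most $R$ vanish. These tetrahedra vanish also at $q=1$ and at every
nonzero complex $q$ which is not a root of unity.
\end{thm}

To state the rule behind this theorem, we put
$$\xi=\sigma-\lambda,\qquad \zeta=\kappa-\sigma,\qquad \eta=\tau-\mu,\qquad
\gamma=\lambda+\mu-\sigma=\mu-\xi .$$
If $T$ is admissible, then $\zeta$ and $\eta$ are weights of $V_\nu$, and
$\gamma\in Q_+$. Define
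$$N_\nu(\zeta,\eta,\gamma)=\bigl(\U^+\,\U^-_{\le\gamma}\,V_\nu[\zeta]\bigr)
\cap V_\nu[\eta].$$
It is spanned by the vectors of weight $\eta$ which we reach from weight $\zeta$
by going down at most $\gamma$ and then going up. The {\it selection rule} is
the condition
\begin{equation}\label{rule}
N_\nu(\zeta,\eta,\gamma)\not\subset\sum_iF_i^{\mu(h_i)+1}V_\nu .
\end{equation}
It is a condition inside the single module $V_\nu$.

\begin{thm}\label{necessary}
Every tetrahedron which does not vanish satisfies the selection rule.
\end{thm}

\begin{thm}\label{sufficient}
There is a constant $C_0$, depending only on $\g$, with the following property.
Let $T$ be a tetrahedron such that $\sigma-\lambda$ and $\kappa-\lambda$ are
dominant and
$$\lambda(h_i)\ge C_0\bigl(1+\langle\mu+\nu,2\rho^\vee\rangle\bigr)
\quad\text{for all }i .$$
Then $T$ does not vanish if and only if it satisfies the selection rule.
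\end{thm}

The next corollary finds all linear inequalities for tetrahedra in the $4r$
coordinates $(\nu,\zeta,\eta,\gamma)$. Let $\mathcal S$ be the set of quadruples
with $N_\nu(\zeta,\eta,\gamma)\ne0$.

\begin{cor}\label{linear}
The quadruples $(\nu,\zeta,\eta,\gamma)$ of the nonvanishing tetrahedra are
exactly the elements of $\mathcal S$. Each of them is a sum of elements of
$\mathcal S$ in which $\nu$ is fundamental or zero. Hence a linear form in these
coordinates is nonnegative on all nonvanishing tetrahedra if and only if it is
nonnegative on the elements of $\mathcal S$ with
$\nu\in\{0,\omega_1,\ldots,\omega_r\}$.
\end{cor}

In section~1 we translate the rule into a statement about the vertex $\Phi$.
In section~2 we prove the theorems.

\section{The Selection Rule}

\begin{lem}\label{transfer}
Let $Y$ be a subspace of a weight space of $V_\nu$, and let $\gamma\in Q_+$.
Then $\Phi(\U^-_{\le\gamma}v_\mu\otimes Y)=0$ if and only if
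$\Phi(v_\mu\otimes\U^-_{\le\gamma}Y)=0$.
\end{lem}

\begin{proof}
We induct on $\hgt(\gamma)$, for all $Y$ at once. The case $\gamma=0$ is clear.
Below, $i$ runs over the indices with $\alpha_i\le\gamma$.

Each of the two conditions contains the same condition for every
$\gamma-\alpha_i$. By induction we may therefore assume that both hold for every
$\gamma-\alpha_i$. The first condition now says that $\Phi(F_ix\otimes y)=0$ for
all $i$, all $x\in\U^-_{\le\gamma-\alpha_i}v_\mu$ and all $y\in Y$.

Since $\Phi(x\otimes y)=0$, equation~(\ref{move}) shows that this is equivalent
to $\Phi(\U^-_{\le\gamma-\alpha_i}v_\mu\otimes F_iY)=0$ for all $i$. By
induction it is equivalent to
$\Phi(v_\mu\otimes\U^-_{\le\gamma-\alpha_i}F_iY)=0$ for all $i$. This is the
second condition.
\end{proof}

\begin{prop}\label{block}
The selection rule holds if and only if there are a homomorphism $\Phi$ and an
element $a\in Q_+$ with $\Phi(V_\mu[\xi+a]\otimes V_\nu[\zeta])\ne0$.
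\end{prop}

\begin{proof}
Both conditions fail if $\gamma\notin Q_+$, so let $\gamma\in Q_+$. The sum of
the spaces $V_\mu[\xi+a]$ over $a\in Q_+$ is $\U^-_{\le\gamma}v_\mu$. By
Lemma~\ref{transfer}, $\Phi$ is nonzero on
$\U^-_{\le\gamma}v_\mu\otimes V_\nu[\zeta]$ if and only if
$\Phi(v_\mu\otimes\U^-_{\le\gamma}V_\nu[\zeta])\ne0$.

Put $\varphi(y)=v_\tau^*\Phi(v_\mu\otimes y)$. We have
$E_i(v_\mu\otimes y)=q_i^{\mu(h_i)}v_\mu\otimes E_iy$, and $\U^+$ can raise any
nonzero vector of $V_\tau$ to $v_\tau$. So $\Phi(v_\mu\otimes y)\ne0$ if and
only if $\varphi(\U^+y)\ne0$.

By Theorem~\ref{prv}, as $\Phi$ varies, $\varphi$ runs over all functionals of
$V_\nu$ which are supported in weight $\eta$ and kill
$\sum_iF_i^{\mu(h_i)+1}V_\nu$. One of them is nonzero on
$N_\nu(\zeta,\eta,\gamma)$ exactly when~(\ref{rule}) holds.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem~\ref{necessary}}

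Suppose that $\Psi(1\otimes\Phi)(\iota\otimes1)\ne0$. By Theorem~\ref{prv},
its composite with $v_\kappa^*$ is nonzero on $v_\sigma\otimes y$ for some
$y\in V_\nu[\zeta]$. In particular
$(1\otimes\Phi)(\iota(v_\sigma)\otimes y)\ne0$. Since
$$\iota(v_\sigma)\in\bigoplus_{a\in Q_+}V_\lambda[\lambda-a]\otimes
V_\mu[\xi+a],$$
we have $\Phi(V_\mu[\xi+a]\otimes y)\ne0$ for some $a\in Q_+$.
Proposition~\ref{block} completes the proof.

This argument uses only Theorem~\ref{prv} and the coproduct. So it is also valid
at $q=1$ and at every nonzero complex $q$ which is not a root of unity.

\subsection{Proof of Theorem~\ref{sufficient}}

One direction is Theorem~\ref{necessary}. For the other, assume the selection
rule and choose $\Phi$ as in Proposition~\ref{block}. By hypothesis $\xi$ and
$\xi+\zeta$ are dominant.

Put $S=1+\langle\mu+\nu,2\rho^\vee\rangle$. Every weight $\beta$ of $V_\mu$,
$V_\nu$ or $V_\tau$ has $|\beta(h_i)|\le S$. If $a\in Q_+$ and $\xi+a$ is a
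weight of $V_\mu$, then $\hgt(a)\le S$. For $a\in Q_+$ define
$$v(a)=\min\bigl\{\val\,\Phi(x\otimes y)\ :\ x\in L_\mu[\xi+a],\
y\in L_\nu[\zeta]\bigr\}.$$
By the choice of $\Phi$, some $v(a)$ is finite.

\begin{lem}\label{descent}
For all $a\in Q_+$ we have $v(0)\le v(a)+CS\,\hgt(a)$. In particular $v(0)$ is
finite.
\end{lem}

\begin{proof}
Let $a\ne0$ and let $v(a)$ be finite. Since $(a,a)>0$, there is an $i$ with
$\alpha_i\le a$ and $a(h_i)>0$. It is enough to show that
$v(a-\alpha_i)\le v(a)+CS$.

Decompose $V_\mu$, $V_\nu$ and $V_\tau$ under $\U_i$ as in
Theorem~\ref{crystal}. The minimum $v(a)$ is the valuation of a matrix entry of
$\Phi$ in the resulting bases. This entry is a coefficient $c(m,m')$ of a nonzero
$\U_i$-homomorphism between summands, with $m=(\xi+a)(h_i)$ and $m'=\zeta(h_i)$.

Dominance of $\xi$ and $\xi+\zeta$ gives $m\ge1$ and $m+m'\ge1$. So $(m-2,m')$
is allowed for the same summands. The coefficient $c(m-2,m')$ is a matrix entry
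of $\Phi$ on $L_\mu[\xi+a-\alpha_i]\otimes L_\nu[\zeta]$, and
Proposition~\ref{rankone} gives the bound.
\end{proof}

Choose $x\in L_\mu[\xi]$ and $y\in L_\nu[\zeta]$ with
$\val\,\Phi(x\otimes y)=v(0)$. Put $\ell=\min_i\lambda(h_i)$. We take
$C_0\ge2$, so that $F_i^{\lambda(h_i)+1}$ kills $V_\mu$ and $V_\tau$. By
Theorem~\ref{prv} there is a singular vector
$$s=\sum_{a\in Q_+}s_a,\qquad
s_a\in V_\lambda[\lambda-a]\otimes V_\mu[\xi+a],\qquad
s_0=v_\lambda\otimes x .$$
It defines a vertex $\iota$ with $\iota(v_\sigma)=s$.

\begin{lem}\label{tail}
We have $\val(s_a)\ge(\ell-CS)\,\hgt(a)$.
\end{lem}

\begin{proof}
The equation $E_is=0$ reads
$$(E_i\otimes1)s_a=-(K_i\otimes E_i)s_{a-\alpha_i},$$
where $s_b=0$ for $b\notin Q_+$. Let $a\ne0$ and $s_a\ne0$. Expand the second
factor of $s_a$ in a basis of $L_\mu$. By Corollary~\ref{estimates}~ii), the
left side has valuation at most $\val(s_a)$ for some $i$.

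On the right side, $K_i$ acts by $q_i^e$ with $e\ge\ell-2S\geq0$, and $E_i$
lowers valuations by at most $CS$. So
$\val(s_a)\ge\val(s_{a-\alpha_i})+\ell-CS$. We finish by induction on $\hgt(a)$.
\end{proof}

Next we compute the class of $(1\otimes\Phi)(s\otimes y)$ in
$\overline{V_\lambda\otimes V_\tau}$. The term $(1\otimes\Phi)(s_a\otimes y)$
has valuation at least $\val(s_a)+v(a)$.

By equation~(\ref{move}), $F_ip\otimes z$ and $-p\otimes F_iK_iz$ have the same
class. We apply this $\hgt(a)$ times, each time writing the first factor as
$\sum_iF_ip_i$ by Corollary~\ref{estimates}~ii). Each step lowers the valuation
by at most $CS$. So this term has the class of $v_\lambda\otimes z_a$, where
$z_a\in V_\tau[\xi+\zeta]$ and, by the two lemmas,
$$\val(z_a)\ \ge\ \val(s_a)+v(a)-CS\,\hgt(a)\ \ge\ v(0)+(\ell-CS)\,\hgt(a).$$

Let $C_0$ exceed the constant in the last expression. Then $\val(z_a)>v(0)$ for
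all $a\ne0$, while $z_0=\Phi(x\otimes y)$ has valuation $v(0)$. Therefore
$z=\sum_az_a$ is nonzero.

By Theorem~\ref{prv}~ii), the class of $v_\lambda\otimes z$ is nonzero, and it
has weight $\kappa$. By Theorem~\ref{prv}~i), there is a $\Psi$ such that
$v_\kappa^*\Psi$ is nonzero on it. Thus
$\Psi(1\otimes\Phi)(\iota\otimes1)\ne0$, and the theorem is proved.

\subsection{Proof of Corollary~\ref{linear}}

By Theorem~\ref{necessary}, the quadruple of a nonvanishing tetrahedron lies in
$\mathcal S$. Conversely, take an element of $\mathcal S$. Choose all
$\mu(h_i)$ so large that $F_i^{\mu(h_i)+1}V_\nu=0$ and that $\mu-\gamma$,
$\mu-\gamma+\zeta$ and $\mu+\eta$ are dominant. Then choose $\lambda$ as in
Theorem~\ref{sufficient}. The resulting tetrahedron does not vanish.

For the second claim, embed $V_\nu$ in
$V_{\omega_{k_1}}\otimes\cdots\otimes V_{\omega_{k_m}}$, where
$\nu=\sum_s\omega_{k_s}$. Suppose that an element of $\U^+\U^-_c$ with
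$c\le\gamma$ has a nonzero matrix entry from weight $\zeta$ to weight $\eta$.
Up to factors $K_i^{\pm1}$, its iterated coproduct is a sum of tensors
$u_1\otimes\cdots\otimes u_m$, with $u_s\in\U^+\U^-_{c_s}$ and $\sum_s c_s=c$.

One of these tensors has a nonzero matrix entry between two products of weight
vectors, of weights $\sum_s\zeta_s=\zeta$ and $\sum_s\eta_s=\eta$. Then
$$(\nu,\zeta,\eta,\gamma)=(0,0,0,\gamma-c)+
\sum_s(\omega_{k_s},\zeta_s,\eta_s,c_s),$$
and every term lies in $\mathcal S$. This decomposition is valid for the same
values of $q$ as Theorem~\ref{necessary}.

\subsection{Proof of Theorem~\ref{density}}

First we find an inequality for nonvanishing tetrahedra. Then we show that an
open cone of admissible tetrahedra violates it.

Number the nodes of the Dynkin diagram so that $2$ is joined to $1$ and to $3$,
and every initial segment is connected. This is possible because $r\ge3$. Put
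$$w=s_r\cdots s_2s_1,\qquad u=s_2s_3 .$$
Let $H$ be the linear form on weights with
$$H(\omega_k)=\max\bigl\{\langle\beta,u\rho^\vee\rangle\ :\
\beta\text{ is a weight of }V_{\omega_k},\ \beta\ge w\omega_k\bigr\}.$$
Put $M=2\max_k\hgt(\omega_k)$, and define
$$\mathcal L(\nu,\zeta,\eta,\gamma)=H(\nu)-\langle\eta,u\rho^\vee\rangle
+M\bigl(\langle w\nu-\zeta,w\rho^\vee\rangle+\hgt(\gamma)\bigr).$$
This linear form does not depend on $q$.

\begin{lem}\label{valid}
We have $\mathcal L\ge0$ on every tetrahedron which does not vanish.
\end{lem}

\begin{proof}
By the decomposition in Corollary~\ref{linear}, it is enough to check the
elements of $\mathcal S$ with $\nu=0$ or $\nu=\omega_k$. The case $\nu=0$ is
clear.

Let $\nu=\omega_k$. The expression multiplied by $M$ is a nonnegative integer.
If it is positive, then $\mathcal L\ge0$, because
$|\langle\beta,u\rho^\vee\rangle|\le\hgt(\omega_k)$ for all weights $\beta$ of
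$V_{\omega_k}$. If it is zero, then $\zeta=w\omega_k$ and $\gamma=0$. So
$\eta\ge w\omega_k$, and $\langle\eta,u\rho^\vee\rangle\le H(\omega_k)$.
\end{proof}

\begin{lem}\label{violate}
There is a regular dominant weight $\nu$ such that
$\mathcal L(\nu,w\nu,u\nu,0)<0$ and every simple root has a positive coefficient
in $u\nu-w\nu$.
\end{lem}

\begin{proof}
We have $\mathcal L(\nu,w\nu,u\nu,0)=H(\nu)-\hgt(\nu)$. The weight $u\omega_k$
is the only weight of $V_{\omega_k}$ at which $u\rho^\vee$ attains its maximum
$\hgt(\omega_k)$. So $H(\omega_k)\le\hgt(\omega_k)$, with equality only if
$u\omega_k\ge w\omega_k$.

The root $\alpha_2$ has a positive coefficient in $\omega_3-u\omega_3$. It does
not occur in $\omega_3-w\omega_3=\omega_3-s_r\cdots s_3\omega_3$. Hence
$H(\omega_3)<\hgt(\omega_3)$, and the first claim holds for every regular
dominant $\nu$.

Next, $u\omega_1=\omega_1$. Since every initial segment is connected, each
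reflection in $w\omega_1=s_r\cdots s_1\omega_1$ subtracts a positive multiple of
its simple root. So all coefficients of $u\omega_1-w\omega_1$ are positive. We
take $\nu=N\omega_1+\sum_k\omega_k$ with $N$ large.
\end{proof}

Let $\Omega$ be the set of real quadruples $(\nu,\zeta,\eta,\gamma)$ with the
following properties:
\begin{itemize}
\item[1)] $\nu$ is regular dominant, and $\zeta,\eta$ lie in the interior of the
convex hull of $W\nu$;
\item[2)] all coefficients of $\gamma$ and of $\gamma'=\gamma+\eta-\zeta$ in the
simple roots are positive;
\item[3)] $\mathcal L<0$.
\end{itemize}
This is an open cone. For $\nu$ as in Lemma~\ref{violate} and small $t>0$, it
contains $(\nu,(1-t)w\nu,(1-t)u\nu,t\sum_i\alpha_i)$.

We use $(\lambda,\mu,\nu,\zeta,\eta,\gamma)$ as linear coordinates on the
$6r$-dimensional space of sextuples. Consider the nonempty open cone defined by
$$(\nu,\zeta,\eta,\gamma)\in\Omega,\qquad
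\lambda(h_i),\ \mu(h_i)>C\,\hgt(\nu+\gamma)\quad\text{for all }i,$$
where $C$ is large. In it, take the integral points for which $\nu-\zeta$,
$\nu-\eta$ and $\gamma$ lie in the root lattice. At least a constant times
$R^{6r}$ of them have norm at most $R$.

We check the four vertices of such a point with Theorem~\ref{prv}~iii).
Both $\zeta$ and $\eta$ are weights of $V_\nu$, and $V_\nu$ is killed by
$F_i^{\mu(h_i)+1}$ and by $F_i^{\sigma(h_i)+1}$. So
$V_\tau\subset V_\mu\otimes V_\nu$ and $V_\kappa\subset V_\sigma\otimes V_\nu$.

The weight $\sigma-\lambda=\mu-\gamma$ is dominant and at most $\mu$, so it is a
weight of $V_\mu$. Since $\lambda(h_i)\ge\hgt(\gamma)$, it is not a weight of
$F_i^{\lambda(h_i)+1}V_\mu$. So $V_\sigma\subset V_\lambda\otimes V_\mu$. The
same argument with $\kappa-\lambda=\tau-\gamma'$ gives
$V_\kappa\subset V_\lambda\otimes V_\tau$.

Thus all these tetrahedra are admissible, and they vanish by
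Lemma~\ref{valid}. There are only $O(R^{6r})$ tetrahedra of norm at most $R$,
so the theorem follows.

\chapter{Tetrahedron Coefficients for $\U_q(\mathfrak{sl}(n,\mathbb{C}))$}

In this chapter a dominant weight is a weakly decreasing sequence of $n$
integers. We normalize the six weights so that $|\sigma|=|\lambda|+|\mu|$,
$|\tau|=|\mu|+|\nu|$ and $|\kappa|=|\sigma|+|\nu|$. The coefficient of
$\alpha_k$ in $\gamma$ is then
$$\gamma_k=\sum_{m\le k}(\lambda_m+\mu_m-\sigma_m).$$

A {\it Gelfand--Tsetlin pattern} with top row $\nu$ is an integer array
$P=(P_{kj})$, $1\le j\le k\le n$, with $P_{nj}=\nu_j$ and
$P_{k+1,j}\ge P_{kj}\ge P_{k+1,j+1}$. The $k$-th coordinate of its weight is the
sum of row $k$ minus the sum of row $k-1$.

\begin{thm}\label{patterns}
If a tetrahedron does not vanish, then there are patterns $P$ and $P'$ with top
row $\nu$ and weights $\zeta$ and $\eta$ such that
$$\sum_{j=1}^k\max(P_{kj}-P'_{kj},\,0)\le\gamma_k\qquad(1\le k<n).$$
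The converse holds under the hypotheses of Theorem~\ref{sufficient}, provided
that $\mu_k-\mu_{k+1}\ge\nu_1-\nu_n$ for all $k$.
\end{thm}

\begin{proof}
The condition on $\mu$ makes the right side of~(\ref{rule}) zero. So it is
enough to show that such patterns exist if and only if
$N_\nu(\zeta,\eta,\gamma)\ne0$. We may specialize $q$ to a positive
transcendental number.

Then $V_\nu$ has a basis indexed by the patterns, in which the matrices of $E_k$
and $F_k$ are nonnegative. An entry of $E_k$, respectively $F_k$, is positive
exactly when it joins two patterns which differ by raising, respectively
lowering, one entry of row $k$ by one~\cite[Section~7.3]{KS}.

No cancellation can occur. So $N_\nu(\zeta,\eta,\gamma)\ne0$ if and only if we
can pass from some $P$ of weight $\zeta$ to some $P'$ of weight $\eta$ by
lowering steps followed by raising steps, with at most $\gamma_k$ lowering steps
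in row $k$.

Two patterns, one of which is entrywise smaller than the other, are joined by a
chain of unit steps. Indeed, among the positions where they differ, we can raise
one which is maximal for the interlacing order. The entrywise minimum of $P$ and
$P'$ is a pattern, so it is the best turning point. This gives the stated
inequalities.
\end{proof}

For $n=3$ this condition follows from admissibility. We can choose the two
entries of the middle row as far apart as possible, and both are then monotone
functions of their sum. For $n\ge4$ the condition is new.

\begin{cor}\label{explicit}
Let $1\le i\le k<j\le n$. Every tetrahedron which does not vanish, at generic
$q$ or at $q=1$, satisfies
\begin{equation}\label{ineq}
\kappa_j+\tau_i+\sum_{m\le k}(\lambda_m+\mu_m)\ \ge\
\sigma_j+\mu_i+\sum_{m\le k}\sigma_m+\nu_{n-1}+\nu_n .
\end{equation}
\end{cor}

\begin{proof}
The inequality says that $\zeta_j+\eta_i+\gamma_k\ge\nu_{n-1}+\nu_n$. It is not
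changed when we tensor $V_\nu$ with the determinant. By the decomposition in
Corollary~\ref{linear}, we may assume that $V_\nu$ is the $m$-th exterior power
with $0\le m<n$. Then $\zeta$ and $\eta$ are vectors of zeros and ones.

The right side is zero unless $m=n-1$, in which case it is one. If $m=n-1$ and
$\zeta_j=\eta_i=0$, then $\zeta-\eta=\alpha_i+\cdots+\alpha_{j-1}$. This forces
$\gamma_k\ge1$.
\end{proof}

For $n=4$ and $(i,k,j)=(2,2,3)$ we get
\begin{equation}\label{four}
\kappa_3+\tau_2+\lambda_1+\lambda_2+\mu_1\ \ge\
\sigma_1+\sigma_2+\sigma_3+\nu_3+\nu_4 .
\end{equation}
Let us look at the example
\begin{align*}
\lambda&=(2,1,1,0), & \mu&=(2,2,1,0), & \nu&=(2,1,1,0),\\
\sigma&=(4,3,2,0), & \tau&=(4,2,2,1), & \kappa&=(5,4,2,2).
\end{align*}
Here $\sigma=\lambda+\mu$, the differences $\kappa-\sigma$ and $\tau-\mu$ are
permutations of $\nu$, and $\kappa-\tau$ is a permutation of $\lambda$. So each
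vertex has multiplicity exactly one. But the two sides of~(\ref{four}) are $9$
and $10$. Therefore this $6j$ symbol of $\U_q(\mathfrak{sl}(4,\mathbb{C}))$ is
identically zero.

Nonzero $6j$ symbols are linked to the spectra of partial sums of three
matrices~\cite{CSW,ACF}. We use the easy direction of this link.

\begin{cor}
Let $A$, $B$, $C$ be Hermitian $n\times n$ matrices. Let
$\lambda,\mu,\nu,\sigma,\tau,\kappa$ be the decreasingly ordered spectra of $A$,
$B$, $C$, $A+B$, $B+C$, $A+B+C$. Then all inequalities~(\ref{ineq}) hold.
For $n=4$, inequality~(\ref{four}) does not follow from Horn's inequalities for
the four triples $(\lambda,\mu,\sigma)$, $(\mu,\nu,\tau)$,
$(\sigma,\nu,\kappa)$ and $(\lambda,\tau,\kappa)$.
\end{cor}

\begin{proof}
By continuity and scaling we may assume that $\lambda$, $\mu$ and $\nu$ are
integral. Work at $q=1$. Let
$x_N\in V_{N\lambda}\otimes V_{N\mu}\otimes V_{N\nu}$ be a product of three unit
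vectors in the unitary orbits of highest weight vectors, with moments $NA$, $NB$
and $NC$.

Each factor of $x_N$ is an $N$-th tensor power. So $N^{-1}X$, for
$X\in\mathfrak{gl}(n)$ acting on one factor, is a uniformly bounded operator
which multiplies $x_N$ by its expectation up to an error $O(N^{-1/2})$. Hence
the rescaled Casimir operators of the first two factors multiply $x_N$, up to
$o(1)$, by the invariant polynomials of $A+B$. The same holds for the last two
factors with $B+C$, and for all three factors with $A+B+C$.

Fix $\delta>0$. Consider the three orthogonal projections onto the components
whose highest weights lie within $\delta N$ of $N\sigma$, $N\tau$ and $N\kappa$
respectively. Each moves $x_N$ by $o(1)$, so their product is nonzero for large
$N$. Thus there is a nonvanishing tetrahedron within $O(\delta N)$ of
$N(\lambda,\mu,\nu;\sigma,\tau,\kappa)$. We apply Corollary~\ref{explicit} and
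let $\delta$ tend to zero.

The example above is admissible, so its four triples satisfy Horn's
inequalities. This proves the last claim.
\end{proof}

The proof shows that the spectra of Hermitian triples lie in the closed convex
cone spanned by the nonvanishing tetrahedra. We expect the converse, but we have
not proved it.

\begin{conj}
For $\U_q(\mathfrak{sl}(n,\mathbb{C}))$, the nonvanishing tetrahedra and the
sextuples of spectra of $A$, $B$, $C$, $A+B$, $B+C$, $A+B+C$ span the same
closed convex cone.
\end{conj}

\end{document}
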